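# A short proof of the Marques Alves–Svaiter theorem on unique extension to the bidual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marques Alves and Svaiter proved that a maximal monotone operator of type (NI) on a real Banach space has a unique maximal monotone extension to the bidual and has the restricted Brøndsted–Rockafellar property. They also proved that, for non-affine operators, uniqueness implies (NI). We give a short, self-contained proof of all their conclusions. The hard part is the Brøndsted–Rockafellar property. We obtain it, with the exact constants, from one application of Ekeland's principle to the square root of the Fitzpatrick gap, followed by one separation. A rank-one example shows that the word "restricted" cannot be dropped.

## 1. The theorem

Let $X$ be a real Banach space, and put
$$Z=X\times X^*\ \subset\ W=X^{**}\times X^*.$$
For $w=(x^{**},x^*)$ and $w'=(y^{**},y^*)$ in $W$, define
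$$q(w)=\langle x^{**},x^*\rangle,\qquad [w,w']=\langle x^{**},y^*\rangle+\langle y^{**},x^*\rangle .$$
Then $q(w\pm w')=q(w)\pm[w,w']+q(w')$ and $[w,w]=2q(w)$.

The continuous linear functionals on $Z$ are exactly the maps $[\,\cdot\,,w]$ with $w\in W$. We therefore write the conjugate of a function $h$ on $Z$ as
$$h^*(w)=\sup_{z\in Z}\big([z,w]-h(z)\big),\qquad w\in W.$$
This convention absorbs the coordinate flip $\Lambda$ of [1].

Operators are identified with their graphs. A set $A\subset W$ is *monotone* if $q(a-b)\ge0$ for all $a,b\in A$. The *Fitzpatrick function* of a nonempty set $A\subset W$ is the convex function
$$\varphi_A(w)=\sup_{a\in A}\big([a,w]-q(a)\big)=q(w)-\inf_{a\in A}q(a-w),\qquad w\in W.$$
For $V\in\{Z,W\}$ and $A\subset V$, the *Fitzpatrick family* $\mathcal F(A,V)$ consists of the lower semicontinuous convex functions $h:V\to(-\infty,\infty]$ with $h\ge q$ on $V$ and $h=q$ on $A$.

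Throughout, $T$ is maximal monotone in $Z$. Put $\Phi=\varphi_T$ and
$$M=\{w\in W:\Phi(w)\le q(w)\}=\{w\in W: q(a-w)\ge0\text{ for all }a\in T\}.$$
Maximal monotonicity gives
$$\Phi=q\ \text{ on }T,\qquad \Phi>q\ \text{ on }Z\setminus T. \tag{1}$$

Let $\delta_T$ be $0$ on $T$ and $+\infty$ on $Z\setminus T$. The function $\mathcal S_T=\operatorname{cl\,conv}(q+\delta_T)$ has the same continuous affine minorants as $q+\delta_T$, so $\mathcal S_T^*=\Phi$. The hypothesis $\mathcal S_T^*\ge q$ of [1] thus says that $\Phi\ge q$ on $W$, or equivalently
$$\inf_{a\in T}q(a-w)\le 0\qquad\text{for every }w\in W. \tag{NI}$$

Finally, $T$ is of *Gossez type (D)* if, for each $(x^{**},x^*)\in M$, there is a bounded net $(x_i,x_i^*)$ in $T$ with $x_i\to x^{**}$ weak\* and $x_i^*\to x^*$ in norm.

**Theorem** (Marques Alves–Svaiter [1]).

**(A)** *Suppose that $T$ satisfies* (NI). *Then:*

1. *$M$ is the unique maximal monotone extension of $T$ in $W$.*
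2. *$\mathcal S_T^*=\varphi_M$.*
3. *If $h\in\mathcal F(T,Z)$, then $h^*\in\mathcal F(M,W)$. In particular, $h^*\ge q$ on $W$.*
4. *$T$ has the restricted Brøndsted–Rockafellar property. That is, let $\eta>\varepsilon\ge0$ and $\lambda>0$, and let $z=(x,x^*)\in Z$ satisfy $q(a-z)\ge-\varepsilon$ for all $a\in T$. Then there is $(\bar x,\bar x^*)\in T$ with*
$$\|\bar x-x\|<\lambda,\qquad \|\bar x^*-x^*\|<\eta/\lambda .$$

**(B)** *If $T$ is not affine and has a unique maximal monotone extension in $W$, then* (NI) *holds, and hence so do the conclusions of* (A).

**(C)** *If $T$ is of type* (D), *then* (NI) *holds, and hence so do the conclusions of* (A).

These are Theorems 1.1, 1.2 and 1.3 of the May 2008 version of [1]. The last line of Theorem 1.3 there omits the word "restricted", although its proof gives only the restricted property. Section 5 shows that the unrestricted statement is false.

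## 2. Previous proofs and what is new

Condition (NI) is due to Simons [4], as are the implications (C) and (A1). For a recent account see [6]. The property in (A4) is his "type (BR)" [5].

The depth of the theorem lies in (A4), which [1] does not prove but quotes from [2, Theorem 4.2]. The previous arguments known to me follow two related routes.

* **Marques Alves and Svaiter [2, §3]** apply Fenchel duality to $h+\frac12\|\cdot\|^2$, where $h$ represents $T$. They bound approximate minimizers by comparison with a dual solution, and shrink them to obtain the right constant. They then translate the problem and repeat the construction with geometrically decreasing errors. The desired point is the limit of the resulting Cauchy sequence.

* **Voisei and Zălinescu [3] and Simons [6, §§5, 7]** also combine Fenchel duality with an iteration. Their estimates are simpler, but the iteration gives only $\operatorname{dist}(z,T)^2\le4(\Phi-q)(z)$ in the Euclidean product norm, whereas (A4) gives the constant $2$. A further boundedness and approximation argument upgrades this bound to Simons's *quasidensity*, from which sharp constants can be recovered. For example, Yang [7] derives the constant $2$ by citing the equivalence of (NI) and quasidensity.

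**The new contribution is a direct proof of (A4).** It selects one point $u\in Z$ and one vector $e\in W$. Applying (NI) at the single point $u+e$ then shows that $u$ already belongs to $T$. The proof needs no auxiliary duality problem, no estimates for approximate minimizers, no quasidensity and no separate step to recover the constants. Completeness enters only through the textbook form of Ekeland's principle, whose short proof is included in the appendix.

Using Ekeland's principle to prove error bounds is a standard idea going back to Ioffe [9]; see [10] for nonlinear error bounds. The observation here is that (NI) supplies exactly the slope estimate that this method needs for $\sqrt{\Phi-q}$.

The remaining parts are condensed forms of known arguments, given in full. The quadratic-form notation follows Simons. The proof of (B) uses the homothety argument of [1]. Its last step, that a convex maximal monotone set is affine ([1], and also [12, Theorem 4.2]), is reduced to one identity.

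## 3. Tools

We use two textbook facts.

**Ekeland's principle** [8]. *Let $(E,d)$ be a complete metric space and let $f:E\to[0,\infty]$ be lower semicontinuous. Suppose that $f(z)<\infty$ and $c>0$. Then there is $u\in E$ such that*
$$f(u)+c\,d(u,z)\le f(z),\qquad f(y)\ge f(u)-c\,d(y,u)\quad\text{for all }y\in E.$$

**Hahn–Banach sandwich.** *Let $E$ be a normed space and $K\ge0$. Let $p:E\to(-\infty,\infty]$ be convex, with $p(0)=0$ and $p\ge-K\|\cdot\|$. Then there is $\ell\in E^*$ with $\ell\le p$ and $\|\ell\|\le K$.*

We also use the fact that a convex function touching $q$ from above lies above the tangent plane of $q$ at the point of contact. This goes back to Fitzpatrick [11].

**Lemma.** *Let $V\in\{Z,W\}$, and let $k:V\to(-\infty,\infty]$ be convex with $k\ge q$. If $k(a)=q(a)$, then*
$$k(w)\ge[a,w]-q(a)\qquad\text{for all }w\in V.$$

*Proof.* For $0<t<1$,
$$(1-t)q(a)+t\,k(w)\ \ge\ k\big(a+t(w-a)\big)\ \ge\ q(a)+t[a,w-a]+t^2q(w-a).$$
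Hence $k(w)\ge[a,w]-q(a)+t\,q(w-a)$. Let $t\downarrow0$. ∎

## 4. Proof of the theorem

### Parts (A1)–(A3)

By (NI), we have $\Phi\ge q$ on $W$, with equality exactly on $M$. The Lemma gives
$$\Phi(w)\ge[m,w]-q(m)\qquad(m\in M,\ w\in W). \tag{2}$$

For $w\in M$, inequality (2) reads $q(w-m)\ge0$, so $M$ is monotone. By definition, $M$ contains every monotone extension of $T$. This proves (A1).

Taking the supremum over $m$ in (2) gives $\Phi\ge\varphi_M$. The reverse inequality holds because $T\subset M$. This proves (A2).

Let $h\in\mathcal F(T,Z)$. Since $h=q$ on $T$, we have $h^*\ge\Phi\ge q$. The Lemma, applied to $h$ at each point of $T$, gives $h\ge\Phi$ on $Z$. By (2), it follows that $[z,m]-h(z)\le q(m)$ for $z\in Z$ and $m\in M$. Thus $h^*\le q$ on $M$. Since $h^*$ is convex and lower semicontinuous, (A3) follows.

### Part (A4)

On $Z$, define the gap function
$$g(v)=\Phi(v)-q(v)=\sup_{a\in T}\big(-q(a-v)\big).$$
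It is lower semicontinuous, being a supremum of continuous functions. By (1), it is nonnegative and vanishes exactly on $T$. The hypothesis on $z$ says that $g(z)\le\varepsilon$.

Give $Z$ the complete norm
$$N(y,y^*)=\max\Big\{\frac{\|y\|}{\lambda},\ \frac{\lambda\|y^*\|}{\eta}\Big\}.$$
We must find $u\in T$ with $N(u-z)<1$. The dual norm of $e=(e^{**},e^*)\in W$ is $N_*(e)=\lambda\|e^*\|+(\eta/\lambda)\|e^{**}\|$. The arithmetic–geometric mean inequality therefore gives
$$|q(e)|\le \frac{N_*(e)^2}{4\eta}. \tag{3}$$

*Step 1: choose $u$.* Fix $c$ with $\sqrt\varepsilon<c<\sqrt\eta$. Apply Ekeland's principle to $\sqrt g$. We obtain $u\in Z$ such that, with $r=\sqrt{g(u)}$,
$$r+cN(u-z)\le\sqrt\varepsilon,\qquad \sqrt{g(u+v)}\ge r-cN(v)\quad(v\in Z).$$
The first inequality gives $r<\infty$ and $N(u-z)<1$, so it remains to show that $r=0$. Since $s^2\ge r^2+2r(s-r)$ for all real $s$, the second inequality gives
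$$g(u+v)\ge r^2-2rc\,N(v)\qquad(v\in Z). \tag{4}$$

*Step 2: choose $e$.* The function
$$p(v)=g(u+v)-r^2+q(v)=\Phi(u+v)-\Phi(u)-[u,v]$$
is convex on $Z$, and $p(0)=0$. By (4), the convex function $p+2rcN$ majorizes $q$, with equality at $0$. The Lemma with $a=0$ gives $p+2rcN\ge0$. By the Hahn–Banach sandwich, there is $e\in W$ with
$$[v,e]\le p(v)\quad(v\in Z),\qquad N_*(e)\le2rc. \tag{5}$$

*Step 3: apply* (NI) *at $u+e$.* Let $a\in T$ and put $v=a-u$. Since $g(a)=0$, we have $p(v)=q(v)-r^2$. By (5) and (3),
$$q(a-u-e)=q(v)-[v,e]+q(e)\ \ge\ r^2+q(e)\ \ge\ r^2\Big(1-\frac{c^2}{\eta}\Big).$$
By (NI), the infimum of the left side over $a\in T$ is at most $0$. Since $c^2<\eta$, this forces $r=0$. Hence $u\in T$, which proves (A4).

### Part (B)

Suppose that the extension is unique. For each $m\in M$, Zorn's lemma extends $T\cup\{m\}$ to a maximal monotone subset of $W$. So $M$ lies in the unique extension, and $M$ is monotone.

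Suppose also that (NI) fails, say $\Phi(w_0)<q(w_0)$. We show that $T$ is affine.

The set $D=\{z\in Z:\Phi(z)<\infty\}$ is convex and contains $T$. For $z\in D$, put $z_t=(1-t)w_0+tz$. For all sufficiently small $t>0$,
$$\Phi(z_t)\le(1-t)\Phi(w_0)+t\,\Phi(z)<q(z_t),$$
so $z_t\in M$. Thus, for $z,z'\in D$ and small $t>0$,
$$t^2q(z-z')=q(z_t-z'_t)\ge0.$$
So $D$ is monotone. By maximality $T=D$, and $T$ is convex.

Now let $a,b\in T$ and $s\ge1$. For every $d\in T$, convexity and monotonicity of $T$ give
$$q\big(b+s(a-b)-d\big)=s^2\,q\Big(a-\big((1-\tfrac1s)b+\tfrac1s d\big)\Big)\ge0 .$$
By maximality, $b+s(a-b)\in T$. Exchanging $a$ and $b$ and using convexity, we see that $T$ contains the whole line through $a$ and $b$. Hence $T$ is affine.

### Part (C)

If $w\notin M$, then $q(a-w)<0$ for some $a\in T$. If $w=(x^{**},x^*)\in M$, take a bounded net $a_i=(x_i,x_i^*)$ as in the definition of type (D). Then
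$$|q(a_i-w)|\le\|x_i-x^{**}\|\,\|x_i^*-x^*\|\to0 .$$
In both cases $\inf_{a\in T}q(a-w)\le0$. This completes the proof of the theorem. ∎

## 5. The word "restricted" cannot be dropped

The *unrestricted* Brøndsted–Rockafellar property asks, in the setting of (A4) with $\varepsilon>0$, for a point of $T$ satisfying
$$\|\bar x-x\|\le\lambda,\qquad\|\bar x^*-x^*\|\le\varepsilon/\lambda.$$
The introduction of [1] asks whether every operator of type (D) has this property. The answer is no.

**Proposition.** *Let $f\in X^*$ have norm $1$ and not attain its norm. Then $Tx=f(x)f$ is maximal monotone and of type* (D), *but fails the unrestricted property.*

One can take $X=c_0$ and $f(x)=\sum_{n\ge1}2^{-n}x_n$. Yang [7] uses this functional for a different non-attainment example. By James's theorem [13], a suitable $f$ exists on every nonreflexive Banach space.

*Proof.* The operator is monotone because $\langle x-y,Tx-Ty\rangle=f(x-y)^2$. Suppose that $(x^{**},x^*)\in W$ satisfies
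$$\langle x^{**}-y,\ x^*-f(y)f\rangle\ge0\qquad\text{for all }y\in X.$$
Taking $y\in\ker f$ shows that $x^*$ is bounded above on $\ker f$. So it vanishes there, and $x^*=sf$ for some real $s$. The inequality becomes $(x^{**}(f)-t)(s-t)\ge0$ for all real $t$, which forces $s=x^{**}(f)$.

For $x^{**}\in X$, this proves that $T$ is maximal monotone. For general $x^{**}$, Goldstine's theorem gives a bounded net $x_i$ in $X$ converging weak\* to $x^{**}$. Then $Tx_i=f(x_i)f\to x^*$ in norm, so $T$ is of type (D).

Now take $z=(0,2f)$ and $\varepsilon=\lambda=1$. For $a=(y,Ty)$,
$$q(a-z)=f(y)^2-2f(y)\ge-1 .$$
The unrestricted property would give $\bar x$ with $\|\bar x\|\le1$ and $|f(\bar x)-2|\le1$. Then $f(\bar x)\ge1$, so $f$ would attain its norm, a contradiction. ∎

## Appendix. Standard proofs of the two textbook facts

*Ekeland's principle.* Put $S(y)=\{y':f(y')+c\,d(y',y)\le f(y)\}$. This set is closed and contains $y$, and $y'\in S(y)$ implies $S(y')\subset S(y)$. Starting from $z_0=z$, choose $z_{n+1}\in S(z_n)$ with $f(z_{n+1})\le\inf_{S(z_n)}f+2^{-n}$. Every $y\in S(z_{n+1})$ then satisfies $c\,d(y,z_{n+1})\le2^{-n}$. By completeness, the nested sets $S(z_n)$ meet in a single point $u$. Thus $u\in S(z)$ and $S(u)=\{u\}$, which give the two assertions.

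*Hahn–Banach sandwich.* If $K=0$, take $\ell=0$. Otherwise, separate the epigraph of $p$ from the open convex cone $\{(v,t):t<-K\|v\|\}$ by a closed hyperplane. The hyperplane passes through $(0,0)$, which lies in the epigraph and in the closure of the cone. It is not vertical, because the cone contains $(0,-1)$. So it is the graph of a linear functional $\ell$ with $-K\|\cdot\|\le\ell\le p$, and hence $\|\ell\|\le K$.
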